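\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\cart}{\,\Box\,}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rt}{\operatorname{rt}}

\title{Hadwiger Number and the Cartesian Product\\ of Any Number of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hadwiger number $\eta(G)$ is the order of a largest complete minor of $G$. Chandran, Kostochka and Raju found the asymptotically best lower bound on $\eta(G_1\cart G_2)$ in terms of $\eta(G_1)$ and $\eta(G_2)$. We find it for any number of factors.

Our main result is that if $\eta(G_i)=n_i$, where $n_1\ge\dots\ge n_d\ge2$ and $d\ge2$, then
\[
\eta(G_1\cart\cdots\cart G_d)\ge(1-o(1))\sqrt{n_1\cdots n_d\,\textstyle\sum_{i<d}(n_i-1)}
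\qquad\text{as } d+n_d\to\infty .
\]
Complete graphs attain this bound asymptotically. The result and its proof give the following.
\begin{enumerate}
\item For fixed $d\ge2$, $\eta(K_n^d)\sim\sqrt{d-1}\;n^{(d+1)/2}$. For $d\ge3$, Wood's bounds were a factor of about $2\sqrt d$ apart.
\item The $d$-dimensional hypercube has Hadwiger number $(1+o(1))\sqrt{d\,2^d}$. This improves Kotlov's lower bound by a factor of order $\sqrt d$.
\item For every fixed connected graph $G$ with an edge, $\eta(G^d)\sim\sqrt{2|E(G^d)|}$ as $d\to\infty$.
\end{enumerate}
\end{abstract}

\section{Introduction}

\subsection{Definitions and notation}

Graphs are finite and simple. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $D(G)=2e(G)/|G|$ for its average degree. The disjoint union of $a$ copies of $G$ is $aG$. The \emph{blow-up} $G[u]$ is obtained by replacing each vertex with $u$ independent vertices and each edge with a $K_{u,u}$. The field with $q$ elements is $\F_q$, and $\F_q^*=\F_q\setminus\{0\}$.

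A graph $J$ is a \emph{minor} of $G$, written $J\preceq G$, if the vertices of $J$ can be represented by disjoint nonempty connected sets of vertices of $G$ so that an edge of $G$ joins any two sets that represent adjacent vertices. These sets are the \emph{branch sets}. The \emph{Hadwiger number} is $\eta(G)=\max\{t:K_t\preceq G\}$. It is named after Hadwiger's conjecture that $\eta(G)$ is at least the chromatic number of $G$. (A recent preprint \cite{OAI} announces a counterexample. Nothing below depends on the status of the conjecture.)

A $K_t$ minor needs $\binom t2$ edges, so
\begin{equation}\label{trivial}
\eta(G)\le\sqrt{2e(G)}+1 .
\end{equation}

\subsection{Cartesian products and their minors}

The \emph{Cartesian product} $G_1\cart\cdots\cart G_d$ has vertex set $V(G_1)\times\dots\times V(G_d)$. Two vertices are joined by an edge \emph{in direction $i$} if they differ only in coordinate $i$ and their $i$th coordinates are adjacent in $G_i$. The average degree of the product is $\sum_iD(G_i)$. We write $G^d$ when all factors equal $G$. Thus $K_n^d$ is a Hamming graph and $K_2^d$ is a hypercube.

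Taking products of branch sets gives the following lemma. It shows that, among factors with given Hadwiger numbers, complete graphs minimize the Hadwiger number of the product.

\begin{lemma}[\cite{CS}]\label{minor}
If $J_i\preceq G_i$ for all $i$, then $J_1\cart\cdots\cart J_d\preceq G_1\cart\cdots\cart G_d$.
\end{lemma}

Miller \cite{Miller} asked how $\eta$ behaves under this product. Chandran, Kostochka and Raju \cite{CKR} gave an asymptotic answer for two factors: $\eta(K_h\cart K_l)=(1+o(1))h\sqrt l$ when $h\ge l\to\infty$.

Less was known for more factors. Kotlov \cite{Kotlov} proved that $\eta(K_2^d)$ is at least $2^{(d+1)/2}$ for odd $d$ and at least $3\cdot2^{(d-2)/2}$ for even $d$, while (\ref{trivial}) gives the upper bound $\sqrt{d2^d}+1$. Chandran and Sivadasan \cite{CS} proved $\eta(K_n^d)\ge n^{\lfloor(d-1)/2\rfloor}$. Wood \cite{Wood} raised this to $\lfloor n/2\rfloor\lfloor\sqrt n\rfloor^{d-1}$, which for fixed $d$ and large $n$ is within a factor of about $2\sqrt d$ of (\ref{trivial}). We know of no later improvement. The recent theorem of Wang and Yang \cite{WY} applies to all subgraphs of Hamming graphs, but does not improve these results for the full graphs.

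\subsection{Our results}

For $d\ge2$ and integers $n_1\ge\dots\ge n_d\ge2$, put
\begin{equation}\label{params}
N=n_1\cdots n_d,\qquad \Delta=\sum_{i=1}^{d-1}(n_i-1),\qquad
z_i=n_{i+1}\cdots n_d,\qquad
\rho=\frac1\Delta\sum_{i=1}^{d-1}\frac{n_i-1}{z_i}.
\end{equation}
Here $z_d=1$. Note that the smallest factor does not contribute to $\Delta$.

\medskip\noindent\textbf{Result 1.}
If $\eta(G_i)=n_i$ for all $i$, then $\eta(G_1\cart\cdots\cart G_d)\ge(1-o(1))\sqrt{N\Delta}$ as $d+n_d\to\infty$, uniformly in the other parameters. For complete factors this is an asymptotic equality.

\medskip
The main theorem of \cite{CKR} is the case $d=2$. For two factors the hypothesis says that $N/n_1\to\infty$, and one may hope that this weaker condition is always enough. It is not, and we determine exactly what is needed.

\medskip\noindent\textbf{Result 2.}
Along any sequence of products with $N/n_1\to\infty$, we have $\eta(K_{n_1}\cart\cdots\cart K_{n_d})\sim\sqrt{N\Delta}$ if and only if $\rho\to0$. With no assumption on the parameters, the two sides are within an absolute constant factor of each other.

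\medskip
When $\rho$ stays away from $0$, which forces both $d$ and $n_d$ to be bounded, we do not determine the leading constant. The lower bounds in Results 1 and 2 come from the following statement about products of many factors.

\medskip\noindent\textbf{Result 3.}
Fix $k$. Let $G$ be a product of $d$ connected graphs, each of which has an edge and either is complete or has at most $k$ vertices. Then $\eta(G)=(1+o(1))\sqrt{2e(G)}$ as $d\to\infty$.

\medskip\noindent\textit{Remark.}
In such a minor almost every edge of $G$ is the only edge between its two branch sets. Result 3 is useful even for bounded $d$, because a large complete graph has an almost spanning subgraph that is a product of many complete graphs.

\medskip
We do not estimate the rate of convergence in these results. For two factors, a separate construction improves the error term $O(hl^{0.4})$ that the proof in \cite{CKR} gives.

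\medskip\noindent\textbf{Result 4.}
If $\eta(G_1)=h\ge l=\eta(G_2)$, then $\eta(G_1\cart G_2)\ge h\sqrt l-O(hl^{0.2625})$.

\section{Hadwiger Number for $G_1\cart\cdots\cart G_d$}

\subsection{Lower bound on $\eta(G_1\cart\cdots\cart G_d)$}

We first find disjoint, pairwise adjacent sets without asking that they be connected. We then connect them using a few reserved factors. This plan is due to Wood \cite{Wood}; the task here is to carry out both steps with almost no loss. As in \cite{CKR}, affine planes supply adjacencies. The use of an extra factor as ``time'' for routing permutations is taken from work on minors of hypercubes \cite{BKT,HMSTTT}.

\subsubsection{Preliminaries}

Fix an integer $k\ge3$ and a real number $0<\eps<1/2$.

\begin{definition}
A graph is \emph{admissible} if it is connected, has an edge, and either is complete or has at most $k$ vertices.
\end{definition}

An admissible graph $G$ satisfies $\max\{1,|G|/k\}\le D(G)<|G|$. It has a matching with at least $|G|/k$ edges. Hence any product $Y$ with an admissible factor has a matching with at least $|Y|/k$ edges.

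\begin{definition}
Let $J$ have no isolated vertices. We say that $G$ \emph{covers} $J$, and write $G\to J$, if some vertices of $G$ can be labelled, each with one vertex of $J$, so that every edge of $J$ occurs as the pair of labels on an edge of $G$.
\end{definition}

This is the minor relation without the connectivity condition. It is transitive, and it is preserved by adding vertices or edges to $G$. If $G\to J$, then $aG\to aJ$ and $G[u]\to J[u]$.

Two nonparallel lines of an affine plane meet exactly once. We use this in the following form: for distinct elements $\tau,\tau'$ of a field $\F$,
\begin{equation}\label{plane}
(x,y)\mapsto(x+\tau y,\;x+\tau'y)\quad\text{is a bijection of }\F^2 .
\end{equation}
We also use Dirichlet's theorem on primes in progressions, the fact that the ratio of consecutive primes tends to $1$, and the next two lemmas.

\begin{lemma}[Wilson \cite{Wilson}]\label{wilson}
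Let $\nu,L$ be positive integers and let $M\equiv1\pmod\nu$ be a prime that is sufficiently large in terms of $\nu$ and $L$. Let $H$ be the subgroup of index $\nu$ in $\F_M^*$. For any cosets $H_{ij}$ of $H$ $(1\le i<j\le L)$, there are $a_1,\dots,a_L\in\F_M$ with $a_j-a_i\in H_{ij}$ for all $i<j$.
\end{lemma}

Put one pebble on each vertex of a connected graph $G$. In a \emph{step} we choose a matching and swap the two pebbles on each of its edges. The \emph{routing number} $\rt(G)$ is the least number of steps that suffices to perform any permutation of the pebbles.

\begin{lemma}[Alon, Chung and Graham \cite{ACG}]\label{routing}
For connected graphs $G,G'$ we have $\rt(G)\le3|G|$ and $\rt(G\cart G')\le2\rt(G)+\rt(G')$. Also $\rt(K_n)\le2$.
\end{lemma}

In particular, $\rt(G_1\cart\cdots\cart G_d)\le2\sum_i\rt(G_i)$.

\subsubsection{Covering a complete multipartite graph}

Let $\phi$ map $V(G)$ to an abelian group. Its \emph{differences} are the elements $\phi(a')-\phi(a)$, where $(a,a')$ is an ordered pair of adjacent vertices. There are at most $2e(G)$ of them, so the number of maps in the next lemma is nearly the least possible. The proof combines cyclotomy with the difference matrix construction familiar from design theory.

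\begin{lemma}\label{diff}
There are a prime $M\ge9/\eps$ and a constant $C$, depending only on $k$ and $\eps$, with the following property. If $G$ is admissible and $Q\ge C|G|^2$ is a power of $2$, then there is a family of at most
\[
\frac{(M-1)Q}{(1-\eps)\,2e(G)}
\]
maps $V(G)\to\F_M\times\F_Q$ whose differences include every element of $\F_M^*\times\F_Q$.
\end{lemma}

\begin{proof}
Let $\lambda=\lceil3/\eps\rceil$ and $C=\max\{k,4\lambda^2\}$. Choose a prime $M\ge9/\eps$ such that $M\equiv1\pmod{2\nu}$ for all $\nu\le C^2$, and such that Lemma \ref{wilson} applies for all $\nu\le C^2$ and $L\le C$.

Let $n=|G|$. If $n\le C$, put $G_0=G$ and $u=1$. Otherwise $G=K_n$. In that case let $u$ be the power of $2$ with $\lambda\le n/u<2\lambda$, and put $L=\lfloor n/u\rfloor$ and $G_0=K_L$. Then $u>2\lambda>L$, and $L(L-1)/(L+1)^2\ge1-3/L\ge1-\eps$. In both cases, writing $\nu=e(G_0)$, we have
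\[
G_0[u]\subseteq G,\qquad |G_0|\le C,\qquad \nu u^2\ge(1-\eps)e(G).
\]

The subgroup $H$ of index $\nu$ in $\F_M^*$ has even order, so it contains $-1$. Let $H^+$ contain one element from each pair $\{h,-h\}\subseteq H$. Lemma \ref{wilson} gives a map $f:V(G_0)\to\F_M$ under which the $\nu$ edges have differences in the $\nu$ different cosets of $H$. Hence the differences of the maps $hf$, $h\in H^+$, include all of $\F_M^*$.

Put $v=Q/u^2\ge C$. Identify the additive group of $\F_Q$ with $\F_u\times\F_u\times\F_v$, and the vertices of $G_0[u]$ with the pairs $(\alpha,x)\in V(G_0)\times\F_u$. Choose distinct elements $\beta_\alpha\in\F_u$ and distinct elements $\gamma_\alpha\in\F_v$ for $\alpha\in V(G_0)$. (If $u=1$, omit the $\beta_\alpha$ and all coordinates in $\F_u$.) For $h\in H^+$ and $\theta\in\F_v$ define
\[
\phi_{h,\theta}(\alpha,x)=\bigl(hf(\alpha),\;x,\;\beta_\alpha x,\;\gamma_\alpha\theta\bigr),
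\]
and extend this map arbitrarily to $V(G)$. There are $(M-1)Q/(2\nu u^2)$ such maps. For an edge $\alpha\alpha'$ of $G_0$ their differences include
\[
\bigl(h(f(\alpha')-f(\alpha)),\;x'-x,\;\beta_{\alpha'}x'-\beta_\alpha x,\;(\gamma_{\alpha'}-\gamma_\alpha)\theta\bigr).
\]
A suitable choice of $h,\alpha,\alpha'$ gives any nonzero first coordinate. A suitable choice of $x,x',\theta$ then gives any values in the other coordinates.
\end{proof}

Fix this prime $M$. Until the end of the proof of Theorem \ref{high}, $d$ is large. The symbols $O$ and $o$ refer to $d\to\infty$ unless stated otherwise, and they depend only on $k$ and $\eps$. The parts of $K_M[s]$ are numbered $0,\dots,M-1$.

The next lemma is the main construction. Each label has two components. The first acts like the syndrome in a Hamming code: the first components of two labels select an edge of one factor. The second components then locate a copy of that edge in the product.

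\begin{lemma}\label{small}
Let $F=G_1\cart\cdots\cart G_b$, where $1\le b\le d$ and each $G_i$ is admissible with at most $d^5$ vertices. There are positive integers $R\le\exp(O(\sqrt d\log d))$ and $s$ such that
\[
RF\to K_M[s]\qquad\text{and}\qquad (Ms)^2\ge(1-\eps-o(1))\,2R\,e(F).
\]
\end{lemma}

\begin{proof}
Let $V(G_i)=\{0,\dots,n_i-1\}$ and $D=D(F)$. Then $1\le D\le d^6$.

\smallskip\emph{Parameters.}
Let $r=\lceil\sqrt d\rceil$. Distribute the indices $1,\dots,b$ among blocks $I_1,\dots,I_{2r}$, always putting the next index into a block for which $X_j=\prod_{i\in I_j}n_i$ is currently smallest. An empty block has $X_j=1$. At the end, $X=\max_jX_j$ satisfies
\[
X\le d^5\min_jX_j\le d^{\,5+5d/(2r)} .
\]
Let $Q$ be the power of $2$ with $d^{11}\sqrt X\le Q<2d^{11}\sqrt X$. Let $p$ be the least prime with
\begin{equation}\label{pdef}
(1-\eps)\,pD\ge(M-1)Q(Q+d+1).
\end{equation}
Then $d^{16}X\le p=O(d^{22}X)$ and $(1-\eps)pD=(1+o(1))(M-1)Q^2$. Put
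\[
c_j=\lceil p/X_j\rceil,\qquad A=\F_M\times\F_Q^2,\qquad R=c_1\cdots c_{2r}\,p\,|A|,\qquad s=Q^2p^r .
\]
Since $c_j=O(d^{27})$, we have $R\le\exp(O(\sqrt d\log d))$. Since $p\le c_jX_j\le(1+d^{-16})p$,
\[
2R\,e(F)=MQ^2\,pD\prod_jc_jX_j\le\frac{1+o(1)}{1-\eps}\,(Ms)^2 .
\]
It remains to show that $RF\to K_M[s]$.

\smallskip\emph{Differences.}
The plane $\F_Q^2$ is the union of $Q+1$ lines through the origin. As $Q\ge Cn_i^2$, Lemma \ref{diff} applies to each $G_i$. It gives a number $m_i$ with
\[
n_im_i\le\frac{(M-1)Q}{(1-\eps)D(G_i)}
\]
such that, for any one of these lines $P$, the differences of some $m_i$ maps $V(G_i)\to A$ include $\F_M^*\times P$. Thus $\lfloor p/n_i\rfloor$ maps on $G_i$ can handle any $\lfloor p/(n_im_i)\rfloor$ lines. By (\ref{pdef}),
\[
\sum_i\Bigl\lfloor\frac p{n_im_i}\Bigr\rfloor\ge\frac{(1-\eps)pD}{(M-1)Q}-d\ge Q+1 .
\]
So there are maps $\phi_{i,\kappa}:V(G_i)\to A$, for $1\le i\le b$ and $0\le\kappa<\lfloor p/n_i\rfloor$, whose differences include every element of $A$ with nonzero first coordinate. For $\kappa=\lfloor p/n_i\rfloor$ put $\phi_{i,\kappa}=0$.

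\smallskip\emph{Labels.}
Write the vertices of $RF$ as $(x,w,y,z)$. Here $x\in V(F)$, and the copy of $F$ is indexed by $w\in\prod_j\{0,\dots,c_j-1\}$, $y\in\F_p$ and $z\in A$. For $i\in I_j$ let $\omega_i=\prod_{i'\in I_j,\,i'<i}n_{i'}$, and put
\[
\xi_j(x,w)=\sum_{i\in I_j}\omega_ix_i+X_jw_j .
\]
This is a mixed radix expansion. It takes all values from $0$ to $c_jX_j-1$, and hence all values modulo $p$. Different $\xi_j$ depend on disjoint sets of variables.

Since $0<\omega_i\le X<p$, there is a unique $y_i\in\{0,\dots,p-1\}$ with $y=\omega_iy_i$ in $\F_p$. Put $\kappa_i(y)=\lfloor y_i/n_i\rfloor$. Now define
\[
T=z+\sum_{i=1}^b\phi_{i,\kappa_i(y)}(x_i)\in A,\qquad
\zeta=\bigl(\xi_j(x,w)+y\bigr)_{j=1}^{2r}\in\F_p^{2r}.
\]
Let $\tau\in\{0,\dots,M-1\}$ be the first coordinate of $T$, and let $g_\tau(\zeta)=(\zeta_j+\tau\zeta_{r+j})_{j=1}^r$. Give the vertex the label $(T,g_\tau(\zeta))\in A\times\F_p^r$. There are $s$ possible labels for each $\tau$, and we regard them as part $\tau$ of $K_M[s]$.

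\smallskip\emph{Every pair occurs.}
Take labels $(T,S)$ and $(T',S')$ in parts $\tau\ne\tau'$. There are an index $i$, a number $\kappa<\lfloor p/n_i\rfloor$ and an edge $aa'$ of $G_i$ with
\[
T'-T=\phi_{i,\kappa}(a')-\phi_{i,\kappa}(a).
\]
Let $i\in I_j$. Changing $x_i$ from $a$ to $a'$ adds a fixed vector $\delta$ to $\zeta$; its only nonzero entry is $\omega_i(a'-a)$, in position $j$. Since $p\ge M$, (\ref{plane}) gives a vector $\zeta^*$ with $g_\tau(\zeta^*)=S$ and $g_{\tau'}(\zeta^*+\delta)=S'$.

We now find a vertex with $x_i=a$, $\kappa_i(y)=\kappa$ and $\zeta=\zeta^*$. Choose digits $\tilde x_{i'}$ $(i'\in I_j)$ and $w_j$ with
\[
\xi_j(\tilde x,w)\equiv\zeta_j^*-\omega_i(a+\kappa n_i)\pmod p .
\]
Set $x_i=a$, set $x_{i'}=\tilde x_{i'}$ for $i'\in I_j\setminus\{i\}$, and set $y=\omega_i(\kappa n_i+\tilde x_i)$. As $\kappa n_i+\tilde x_i<p$, we have $\kappa_i(y)=\kappa$. Also $\xi_j(x,w)+y=\zeta_j^*$. For each $j'\ne j$, choose the variables of $\xi_{j'}$ so that $\xi_{j'}+y=\zeta^*_{j'}$. Finally choose $z$ so that the first component of the label is $T$.

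This vertex has label $(T,S)$. Its neighbor obtained by changing $x_i$ to $a'$ has label $(T',S')$.
\end{proof}

Next we allow arbitrarily large complete factors.

\begin{lemma}\label{large}
Let $F$ be a product of at least one and at most $d$ admissible graphs. There are positive integers $R\le\exp(O(\sqrt d\log d))$, $t$ and $s$ such that
\[
RF\to tK_M[s]\qquad\text{and}\qquad t(Ms)^2\ge(1-\eps-o(1))\,2R\,e(F).
\]
\end{lemma}

\begin{proof}
Let $n$ be the largest order of a factor. By Lemma \ref{small} we may assume that $n>d^5$. The factors of order at least $n/d^2$ are then complete; call them $K_{n_1},\dots,K_{n_b}$. The other factors contribute at most $n/d$ to $D(F)$, and $D(F)\ge n-1$. Let $t$ be the product of the orders of these other factors.

Choose a prime $\ell$ with $n/(4d^4)\le\ell^2\le n/d^4$. Then $\ell\ge\sqrt d/2\ge M$. The numbers $L_i=\lfloor n_i/\ell^2\rfloor$ lie between $d^2$ and $4d^4$. Put
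\[
F_0=K_{L_1}\cart\cdots\cart K_{L_b},\qquad F_1=K_{L_1}[\ell^2]\cart\cdots\cart K_{L_b}[\ell^2].
\]
Then $tF_1\subseteq F$ and $e(F_1)=\ell^{2b+2}e(F_0)$. Since $(L_i-1)\ell^2\ge(1-2d^{-2})n_i$ and $b\le d$, we have $t|F_1|=(1-o(1))|F|$ and $D(F_1)=(1-o(1))D(F)$. Hence $t\,e(F_1)=(1-o(1))e(F)$.

Lemma \ref{small} gives $RF_0\to K_M[s_0]$ with $(Ms_0)^2\ge(1-\eps-o(1))2R\,e(F_0)$. It therefore suffices to prove that $RF_1\to K_M[s_0\ell^{b+1}]$.

Write the vertices of $RF_1$ as $(\alpha,x,y)$, where $\alpha\in V(RF_0)$, $x,y\in\F_\ell^b$, and the pair $(x_i,y_i)$ records the position within a part of the $i$th factor. If $\alpha$ has a label $v$ in part $\tau$, give $(\alpha,x,y)$ the label
\[
(v,\;x+\tau y,\;y_1+\dots+y_b).
\]
Take labels $(v,S,\sigma)$ and $(v',S',\sigma')$ in parts $\tau\ne\tau'$. Some edge $\alpha\alpha'$ of $RF_0$, say in direction $j$, has labels $v,v'$. For $i\ne j$, use (\ref{plane}) to solve $x_i+\tau y_i=S_i$ and $x_i+\tau'y_i=S_i'$, and put $(x_i',y_i')=(x_i,y_i)$. Choose $y_j,y_j'$ so that the coordinates of $y$ and $y'$ sum to $\sigma$ and $\sigma'$. Put $x_j=S_j-\tau y_j$ and $x_j'=S_j'-\tau'y_j'$. The vertices $(\alpha,x,y)$ and $(\alpha',x',y')$ are adjacent and have the given labels.
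\end{proof}

The graph $K_M[s]$ has no edges inside its parts. To supply them, let $K_M^+$ be $K_M$ with one pendant edge added at each vertex. This graph is $M$-colorable. Contracting a perfect matching in each blown-up pendant edge shows that
\begin{equation}\label{plus}
K_{Mu}\preceq K_M^+[u]\qquad\text{for every }u\ge1 .
\end{equation}

\begin{lemma}\label{pendant}
As $a\to\infty$, we have $aK_M\to K_M^+[\ell]$ for some $\ell$ with $\ell^2\ge(1-\eps-o(1))a$.
\end{lemma}

\begin{proof}
Let $\ell$ be the largest prime with $(1+\eps)\ell^2\le a$. Index $\ell^2$ copies of $K_M$ by $(x,y)\in\F_\ell^2$, and give vertex $\tau$ of copy $(x,y)$ the label $(\tau,x+\tau y)$. By (\ref{plane}), these copies cover $K_M[\ell]$.

The remaining edges of $K_M^+[\ell]$ form $M$ copies of $K_{\ell,\ell}$. Since $K_M$ contains $K_{\mu,\mu}$ with $\mu=(M-1)/2$, each of them is covered by $\lceil\ell/\mu\rceil^2\le9\ell^2/M^2$ copies of $K_M$. This takes at most $9\ell^2/M\le\eps\ell^2$ further copies.
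\end{proof}

\subsubsection{Connecting the label classes}

The \emph{ladder} with $m$ rungs is $P_m\cart K_2$, where $P_m$ is the path on $0,\dots,m-1$. Its $i$th \emph{rung} is $\{(i,0),(i,1)\}$, and its \emph{corner} is the vertex $*=(0,0)$.

\begin{lemma}\label{ladder}
Let $Y$ be a connected graph with a matching of at least $|Y|/k$ edges, and let $\Lambda$ be a ladder with more than $4k\rt(Y)$ rungs. For any disjoint nonempty sets $U_1,\dots,U_t\subseteq V(Y)$, there are disjoint connected sets in $Y\cart\Lambda$ containing $U_1\times\{*\},\dots,U_t\times\{*\}$ respectively.
\end{lemma}

\begin{proof}
Put a pebble on every vertex of $Y$. Order the pebbles on each $U_i$, and call two consecutive ones a \emph{pair}. Taking alternate pairs splits all the pairs into two families of disjoint pairs. Each family splits into at most $k$ batches, none larger than the given matching. For each batch in turn, move its pairs onto edges of the matching. This takes at most $2k\rt(Y)$ steps in all, and the two pebbles of every pair are adjacent at some time.

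Assign vertices of $Y\cart\Lambda$ to the pebbles as follows. A pebble that is at $v$ after $i$ steps receives both vertices of rung $2i$ over $v$. If it stays at $v$ in the next step, it also receives $(v,(2i+1,0))$. If that step swaps the pebbles on an edge $uv$, then one of them receives $\{u,v\}\times\{(2i+1,0)\}$ and the other receives $\{u,v\}\times\{(2i+1,1)\}$.

The sets received by the pebbles are connected and disjoint. The set of the pebble that starts at $v$ contains $(v,*)$, and the two sets of any pair are adjacent. For each $i$, take the union of the sets of the pebbles that start on $U_i$.
\end{proof}

\begin{lemma}\label{connect}
Let $Y$ be a product of admissible graphs. For $1\le j\le M$, let the graph $Z_j$ contain a connected subgraph $W_j$ and a ladder $\Lambda_j$, disjoint from $W_j$, whose corner has a neighbor in $W_j$. Let $Y_j$ be the product of $Y$ and all $W_i$ with $i\ne j$, and suppose that $\Lambda_j$ has more than $4k\rt(Y_j)$ rungs. Let $q_j$ be a prime with $M\le q_j\le|W_j|$, and put $q=q_1\cdots q_M$.

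If $J$ is $M$-colorable and $Y\to qJ$, then $J[q]\preceq Y\cart Z_1\cart\cdots\cart Z_M$.
\end{lemma}

\begin{proof}
Let $\tau:V(J)\to\{1,\dots,M\}$ be a proper coloring, and let $\Gamma=\F_{q_1}\times\dots\times\F_{q_M}$. Take $V(J)\times\Gamma$ as the vertex set of both $qJ$ and $J[q]$. Fix surjections $\pi_j:V(W_j)\to\F_{q_j}$. If $y\in V(Y)$ has label $(v,g)$ and $w_j\in V(W_j)$ for all $j$, give $(y,w_1,\dots,w_M)$ the label
\[
\Bigl(v,\;\bigl(g_j+(\tau(v)-j)\,\pi_j(w_j)\bigr)_{j=1}^M\Bigr).
\]

Let $vv'$ be an edge of $J$ and let $S,S'\in\Gamma$. By (\ref{plane}), we can choose $g_j$ and $w_j$ for every $j$ so that
\[
g_j+(\tau(v)-j)\pi_j(w_j)=S_j,\qquad g_j+(\tau(v')-j)\pi_j(w_j)=S_j' .
\]
Some edge $yy'$ of $Y$ has labels $(v,g)$ and $(v',g)$. Then $(y,w)$ and $(y',w)$ are adjacent and have labels $(v,S)$ and $(v',S')$. So every edge of $J[q]$ occurs.

It remains to enlarge the label classes to disjoint connected sets. Fix a color $j$. When $\tau(v)=j$, the label does not depend on $w_j$. Thus the classes of color $j$ have the form $U\times V(W_j)$, for disjoint sets $U\subseteq V(Y_j)$. Apply Lemma \ref{ladder} to these sets in $Y_j\cart\Lambda_j$, and add to each class the resulting connected set containing $U\times\{*\}$. The class is now connected, because for every $x\in U$ the set $\{x\}\times V(W_j)$ is connected and adjacent to $(x,*)$.

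A vertex added for color $j$ has its $Z_j$ coordinate outside $W_j$ and every other $Z_i$ coordinate inside $W_i$. Hence it was unlabelled and is not added for any other color. So the classes remain disjoint.
\end{proof}

\subsubsection{Proof of the lower bound}

The following theorem is Result 3.

\begin{theorem}\label{high}
Fix $k\ge3$. If $G$ is a product of $d$ admissible graphs, then $\eta(G)=(1+o(1))\sqrt{2e(G)}$ as $d\to\infty$, uniformly in the choice of the factors.
\end{theorem}

\begin{proof}
The upper bound is (\ref{trivial}). For the lower bound, order the factors so that $|G_1|\ge\dots\ge|G_d|$. Let $c=\lceil d^{2/3}\rceil$ and $F=G_1\cart\cdots\cart G_{d-3c}$. The last $3c$ factors contribute at most $(3c/d)\sum_i|G_i|\le(3ck/d)D(G)$ to the average degree. Hence $D(F)=(1-o(1))D(G)$.

Let $m=\lceil2\log_2d\rceil$. Among the last $c$ factors choose $2M$ disjoint groups of $m$ factors, two groups for each $j\in\{1,\dots,M\}$. Let $B_j$ be the product of the first group. It contains $K_2^m$. Since hypercubes have Hamilton paths, $B_j$ contains a ladder with $2^{m-1}\ge d^2/2$ rungs.

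In the second group take a minimal set of factors whose product $B_j'$ has at least $\sqrt d$ vertices. By minimality, either $B_j'$ is a single factor, which is complete since $\sqrt d>k$, or $|B_j'|<d$. Choose a vertex $v_j$ such that $B_j'-v_j$ is connected. In both cases $\rt(B_j'-v_j)\le3d$ by Lemma \ref{routing}. Put
\[
Z_j=B_j\cart B_j',\qquad W_j=B_j\cart(B_j'-v_j).
\]
Let $\Lambda_j$ be the ladder in the copy of $B_j$ over $v_j$. Each of its vertices has a neighbor in $W_j$. Let $q_j$ be the largest prime not exceeding $|W_j|$. As $|W_j|\ge(1-d^{-1/2})|Z_j|$ and $M$ is fixed,
\[
q=q_1\cdots q_M=(1-o(1))|Z_1|\cdots|Z_M| .
\]

Let $Z_0$ be the product of the factors not used in $F,Z_1,\dots,Z_M$, and put $Y=F\cart Z_0$. Then $G=Y\cart Z_1\cart\cdots\cart Z_M$. The graphs $Y_j$ of Lemma \ref{connect} satisfy $\rt(Y_j)\le2(3kd+3Md)$ by Lemma \ref{routing}, so the ladders are long enough.

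The graph $Z_0$ has $2c$ factors that are each at least as large as any of the last $c$ factors. Hence $|Z_0|\ge2^cq$. Take $R,t,s$ from Lemma \ref{large} applied to $F$, and put $a=\lfloor|Z_0|/(qR)\rfloor$. Since $R=2^{o(c)}$, we have $a\to\infty$ and $aqR=(1-o(1))|Z_0|$. Lemmas \ref{large} and \ref{pendant} give
\[
Y\supseteq qaR\,F\;\to\;qat\,K_M[s]\;\to\;q\,K_M^+[\ell s],
\qquad\text{where }\ell^2\ge(1-\eps-o(1))\,at .
\]
Apply Lemma \ref{connect} with $J=K_M^+[\ell s]$. It gives $K_M^+[\ell sq]\preceq G$, so $\eta(G)\ge M\ell sq$ by (\ref{plus}). Therefore
\begin{align*}
\eta(G)^2&\ge(1-\eps-o(1))\,aq^2\,t(Ms)^2\\
&\ge(1-\eps-o(1))^2\,(aqR)\,q\,|F|\,D(F)
=(1-\eps-o(1))^2\,|G|\,D(G).
\end{align*}
As $\eps$ was arbitrary, the theorem follows.
\end{proof}

For the rest of Section 2 we use the notation (\ref{params}), and we write $K=K_{n_1}\cart\cdots\cart K_{n_d}$. The numbers $n_i-1$ are nonincreasing and the numbers $1/z_i$ are increasing. Chebyshev's sum inequality therefore gives
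\begin{equation}\label{rho}
\rho\le\frac1{d-1}\sum_{i<d}\frac1{z_i}\le\frac2{(d-1)\,n_d}.
\end{equation}
So $\rho\to0$ whenever $d+n_d\to\infty$, and the next theorem contains the lower bound of Result 1.

\begin{theorem}\label{main}
If $\eta(G_i)=n_i$ for all $i$, then $\eta(G_1\cart\cdots\cart G_d)\ge(1-o(1))\sqrt{N\Delta}$ as $\rho\to0$, uniformly in the other parameters.
\end{theorem}

\begin{proof}
By Lemma \ref{minor} it suffices to consider $K$. Let $0<\eps<1/2$. By Theorem \ref{high} there is $d_0$ such that every product $G$ of at least $d_0$ complete graphs of order at least $2$ satisfies $\eta(G)^2\ge(1-\eps)2e(G)$. If $d\ge d_0$ we are done, since $2e(K)\ge N\Delta$.

Suppose that $d<d_0$. Let $j<d$ be the largest index with $n_j-1\ge\eps\Delta/d_0$; the index $1$ has this property. Then $\sum_{i\le j}(n_i-1)\ge(1-\eps)\Delta$. Also $\rho\ge\eps/(d_0z_j)$, so
\[
n_{j+1}^{d_0}\ge z_j\ge\frac{\eps}{d_0\rho}.
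\]
If $\rho$ is small enough in terms of $\eps$, this gives $n_{j+1}\ge2^{d_0}/\eps$. Replace the factor $K_{n_{j+1}}$ with its subgraph
\begin{equation}\label{split}
K_2^{d_0}\cart K_{\lfloor n_{j+1}/2^{d_0}\rfloor}.
\end{equation}
The resulting subgraph of $K$ is a product of more than $d_0$ complete graphs. It has at least $(1-\eps)N$ vertices and degree at least $(1-\eps)\Delta$. Hence $\eta(K)^2\ge(1-\eps)^3N\Delta$.
\end{proof}

\subsection{Tightness of the lower bound}

As in \cite{CKR}, we count the neighbors of a smallest branch set. Recording the directions of the edges of a spanning tree sharpens the count.

\begin{theorem}\label{upper}
$\eta(K)\le\sqrt{(1-\rho)N\Delta}+n_1+1$.
\end{theorem}

\begin{proof}
Let $t=\eta(K)$ and let $S$ be a smallest branch set of a $K_t$ minor. Then $|S|\le N/t$, and $S$ has at least $t-1$ neighbors outside $S$. Fix a spanning tree of $S$, and let $e_i$ be the number of its edges in direction $i$.

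Call a copy of the factor $K_{n_i}$ an \emph{$i$-line}. The tree edges in direction $i$ form a forest on $S$ with $|S|-e_i$ components, each lying in one $i$-line. So at most $|S|-e_i$ of the $i$-lines meet $S$, and
\begin{equation}\label{nbrs}
t-1\le\sum_{i=1}^d\bigl(n_i(|S|-e_i)-|S|\bigr)=|S|\sum_{i=1}^d(n_i-1)-\sum_{i=1}^dn_ie_i .
\end{equation}

Deleting the tree edges in directions $1,\dots,j$ leaves components with at most $z_j$ vertices each. Hence $e_1+\dots+e_j\ge|S|/z_j-1$. Put $n_{d+1}=0$. Summing by parts, and using $n_{j+1}/z_j=1/z_{j+1}$ for $j<d$, we get
\begin{align*}
\sum_{i=1}^dn_ie_i&=\sum_{j=1}^d(n_j-n_{j+1})(e_1+\dots+e_j)\\
&\ge|S|\sum_{j=1}^d\frac{n_j-n_{j+1}}{z_j}-n_1
\ge|S|\sum_{j=1}^d\frac{n_j-1}{z_j}-n_1 .
\end{align*}
With (\ref{nbrs}) this gives $t-1\le|S|(1-\rho)\Delta+n_1$. Thus $t(t-n_1-1)\le(1-\rho)N\Delta$, which implies the theorem.
\end{proof}

The next two corollaries complete Results 1 and 2.

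\begin{cor}\label{iff}
If $\rho\to0$, then $\eta(K)\sim\sqrt{N\Delta}$. Conversely, if $N/n_1\to\infty$ and $\eta(K)\sim\sqrt{N\Delta}$, then $\rho\to0$.
\end{cor}

\begin{proof}
Since $\rho\ge1/z_1$, in both statements $z_1=N/n_1\to\infty$. Since $N\Delta\ge n_1(n_1-1)z_1$, it follows that $n_1+1=o(\sqrt{N\Delta})$. Now apply Theorems \ref{main} and \ref{upper}.
\end{proof}

\begin{cor}\label{order}
For all $d\ge2$ and all $n_1\ge\dots\ge n_d\ge2$, we have $\eta(K)=\Theta(\sqrt{N\Delta})$ with absolute implied constants.
\end{cor}

\begin{proof}
The upper bound follows from (\ref{trivial}), as $D(K)\le2\Delta$. For the lower bound take $\eps=1/4$ and the corresponding $d_0$ in the proof of Theorem \ref{main}. We may assume that $d<d_0$, so $n_1-1\ge\Delta/d_0$.

If $n_2\ge2^{d_0+1}$, make the replacement (\ref{split}) with $j=1$. It keeps the factor $K_{n_1}$ and at least half of the vertices, so $\eta(K)^2\ge3N\Delta/(8d_0)$. Otherwise $N\Delta\le d_02^{d_0^2}n_1^2$, and the bound $\eta(K)\ge n_1$ suffices.
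\end{proof}

\subsection{Necessity of the hypotheses}

For $K_n\cart K_n\cart K_2$ we have $N/n_1\to\infty$ and $\sqrt{N\Delta}\sim2n^{3/2}$, but $\rho\to1/4$. By Theorem \ref{upper} its Hadwiger number is at most $(\sqrt3+o(1))n^{3/2}$. So the condition $N/n_1\to\infty$ is not enough in Result 1.

Theorem \ref{high} also needs some restriction on the factors. The graph $P_n\cart K_2^{d-1}$ has a path decomposition whose bags consist of two consecutive copies of $K_2^{d-1}$. Its Hadwiger number is therefore at most $2^d$, while its number of edges grows with $n$.

\subsection{Consequences of Theorems \ref{high} and \ref{main}}

\subsubsection{Hamming graphs and Cartesian powers}

Corollary \ref{iff} and (\ref{rho}) settle all Hamming graphs at once.

\begin{cor}
For $n,d\ge2$, we have $\eta(K_n^d)=(1+o(1))\sqrt{(d-1)(n-1)n^d}$ as $n+d\to\infty$. In particular, $\eta(K_n^3)\sim\sqrt2\,n^2$ and $\eta(K_2^d)\sim\sqrt{d\,2^d}$.
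\end{cor}

Theorem \ref{high} with $k=\max\{3,n\}$ gives the following.

\begin{cor}
Let $G$ be a fixed connected graph with $n\ge2$ vertices and $m$ edges. Then $\eta(G^d)\sim\sqrt{2dm\,n^{d-1}}$ as $d\to\infty$.
\end{cor}

\subsubsection{Partitions of the hypercube}

Ahlswede, Bezrukov, Blokhuis, Metsch and Moorhouse \cite{ABBMM} studied the largest number $m(d)$ of parts in a partition of $\{0,1\}^d$ in which every two parts are at Hamming distance $1$. The parts need not be connected. It is known that $m(d)$ has order $\sqrt{d2^d}$; see \cite{ABBMM,Roichman}.

The branch sets of a complete minor of a connected graph can be extended to a partition into connected sets. Also $\binom{m(d)}2\le d2^{d-1}$. This yields the leading constant.

\begin{cor}
$m(d)\sim\sqrt{d\,2^d}$, and the same holds if every part is required to be connected.
\end{cor}

\section{The Error Term for $G_1\cart G_2$}

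This section is independent of Section 2. The construction in \cite{CKR} needs a prime close to $l^{1/4}$. The one below needs a prime close to $l^{1/2}$, where the relative gaps are smaller.

\begin{lemma}[Baker, Harman and Pintz \cite{BHP}]\label{gaps}
For all large $x$ there is a prime between $x-x^{0.525}$ and $x$.
\end{lemma}

\begin{lemma}\label{two}
If $q$ is a prime power and $l\ge q^2+3q+1$, then $\eta(K_h\cart K_l)\ge q(h-2q-1)$.
\end{lemma}

\begin{proof}
Among the vertices of $K_l$ choose the $q^2$ points of an affine plane, $q+1$ points at infinity $\infty_i$ $(i\in\mathbb Z_{q+1})$, and $2q$ further vertices $a_{j,\sigma}$ $(1\le j\le q,\ \sigma\in\mathbb Z_2)$. Let $A_{i,1},\dots,A_{i,q}$ be the lines of the $i$th parallel class. Any two of the sets $A_{i,j}\cup\{\infty_i\}$ intersect.

Call the $h$ copies of $K_l$ \emph{rows}. Index all but at most $2q+1$ of them by the triples $(m,i,\sigma)$ with $1\le m\le\lfloor h/(2q+2)\rfloor$, $i\in\mathbb Z_{q+1}$ and $\sigma\in\mathbb Z_2$. For each triple and each $1\le j\le q$, form a branch set from
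\begin{itemize}
\item the vertices $A_{i,j}\cup\{a_{j,\sigma}\}$ in row $(m,i,\sigma)$, and
\item the vertices $a_{j,\sigma}$ and $\infty_i$ in row $(m,i+j,\sigma+1)$.
\end{itemize}
Both pieces are cliques and both contain a copy of $a_{j,\sigma}$, so the branch set is connected.

The pieces in row $(m,i,\sigma)$ are $A_{i,j}\cup\{a_{j,\sigma}\}$ and $\{a_{j,\sigma+1},\infty_{i-j}\}$ for $1\le j\le q$. These are disjoint, so the branch sets are disjoint. Any two branch sets contain copies of a common vertex of $K_l$, so they are adjacent. There are at least $q(h-2q-1)$ branch sets.
\end{proof}

\begin{theorem}
If $\eta(G_1)=h\ge l=\eta(G_2)$, then $\eta(G_1\cart G_2)\ge h\sqrt l-O(hl^{0.2625})$.
\end{theorem}

\begin{proof}
We may assume that $l$ is large. Lemma \ref{gaps} with $x=\sqrt l-3/2$ gives a prime $q=\sqrt l-O(l^{0.2625})$ with $q^2+3q+1\le l$. Since $q(2q+1)\le2l\le2h$, Lemmas \ref{minor} and \ref{two} give $\eta(G_1\cart G_2)\ge(q-2)h$.
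\end{proof}

\end{document}
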